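\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\spinc}{\operatorname{spin}^c}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Quantization and circle actions]
{Spin$^c$ Quantization and Circle Actions without the Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cannas da Silva, Karshon, and
Tolman that spin$^c$ quantization commutes with reduction for circle
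actions. We add a bounded term to the direct sum of the Dirac operators
of the manifold and of its reduced space, and show that the result has
no kernel on invariant sections. Beyond the basic properties of Dirac
operators, this takes integration by parts and the solution of one
linear ordinary differential equation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The {\bf quantization} of a compact spin$^c$ manifold is the index of
its Dirac operator. When a circle acts, there are two ways to dispose of
the symmetry. One can keep only the invariant part of the index. Or one
can first perform {\bf reduction}, replacing the manifold by the orbit
space of an invariant hypersurface, and take the index there. Cannas da
Silva, Karshon, and Tolman \cite[Theorem~3]{CKT} showed that the answers
agree, provided that the hypersurface separates the fixed points in a
way compatible with their weights. This extends the circle case of
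Guillemin and Sternberg's principle \cite{GS} that {\bf quantization
commutes with reduction}. We give a new proof of their theorem, under
the same hypotheses.

The original proof, patterned on \cite{DGMW}, builds a spin$^c$
structure on a cut space and compares expansions of the
Atiyah--Segal--Singer formula. Metzler \cite{Me} obtained a
generalization from a localization formula in equivariant $K$-theory for
manifolds with boundary; the index theorem then translates it into a
statement about Dirac operators. Guillemin, Ginzburg, and Karshon
\cite{GGK} approached the subject through cobordism, and Paradan and
Vergne \cite{PV} treated all compact connected groups by means of
transversally elliptic operators.

Closest to this paper is the analytic method of Tian and Zhang
\cite{TZ}, adapted to spin$^c$ manifolds by Hochs and Mathai \cite{HM}.
Following Witten \cite{W}, one deforms the Dirac operator by a vector
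field tangent to the orbits. An estimate confines the invariant kernel
near the hypersurface, and the asymptotic analysis of Bismut and Lebeau
\cite{BL} then compares the small eigenvalues with those on the reduced
space. In the symplectic case, Fujita, Furuta, and Yoshida \cite{FFY}
use instead their theory of local indices on open manifolds.

We keep the deformation and remove the comparison step. The difference
between the two sides of the theorem is itself an index, that of the
direct sum of the two Dirac operators with one grading reversed. We
write down a bounded perturbation of this sum, the {\bf coupled
operator}, and check that it is injective. The proof uses no index
formula, $K$-theory, cut space, excision theorem, or eigenvalue
asymptotics. The results that it quotes are the three textbook facts
listed in section~\ref{sec:quantization}.

Several ideas are borrowed. Our estimate away from the hypersurface is a
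version of \cite[Theorem~2.1]{TZ}; we prove it by completing a square,
as one does for the harmonic oscillator. Our deformation changes sign
abruptly across the hypersurface, like the domain-wall mass in
\cite{FFMOYY}, whose bound state goes back to Jackiw and Rebbi
\cite{JR}. Making an operator invertible by adding a row and a column is
the method of Grushin problems \cite{SZ}. Coupling two Dirac operators
to compare their indices is used for Wilson--Dirac operators in
\cite{AFFMOY} and in \cite{FM}, from which we take the name. What
appears to be new is the coupling \eqref{coupled} to the reduced space,
which turns the analysis at the hypersurface into an ordinary
differential equation.

Sections \ref{sec:quantization} and \ref{sec:reduction} contain the
definitions and some linear algebra, and section~\ref{sec:main} states
the theorem. The proof occupies sections \ref{sec:coupled} and
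\ref{sec:proof}. Appendix~\ref{conventions} checks the signs on an
example.

\section{Quantization}
\label{sec:quantization}

Let $S^1$ act by isometries on a compact oriented Riemannian manifold
$M$ without boundary, of dimension $2m$.\footnote{In odd dimensions the
spinors are ungraded and the Dirac operators of $M$ and of its reduced
space are self-adjoint, so both indices are zero.}
Let $(P,p)$ be an {\bf equivariant spin$^c$ structure}: an equivariant
principal $\spinc(2m)$-bundle $P$, with an equivariant map $p$ to the
bundle of oriented orthonormal frames. The character $\det[g,z]=z^2$ of
$\spinc(2m)=\operatorname{spin}(2m)\times_{\mathbb{Z}_2}U(1)$ gives the
{\bf associated line bundle} $L$. The spinor module gives the {\bf
spinor bundle} $S$. Clifford multiplication $c(v)$ on $S$ is
skew-Hermitian, with $c(v)^2=-|v|^2$. The grading $S=S^+\oplus S^-$ is
by the eigenvalues of
$$ \Gamma=i^m c(e_1)\cdots c(e_{2m}), $$
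where $e_1,\dots,e_{2m}$ is an oriented orthonormal frame.

The Levi-Civita connection and an invariant Hermitian connection on $L$
give a connection $\nabla$ on $S$, and a {\bf Dirac operator}
$D=\sum_k c(e_k)\nabla_{e_k}$. This operator is odd, that is, it
interchanges $S^+$ and $S^-$. By the index of an odd operator we mean
the index of its part going from $+$ to $-$. The {\bf quantization}
$Q(M,P,p)$ is the index of $D$, as a virtual representation of $S^1$.

We use the following facts; see \cite[II.8, III.2, III.5, III.7]{LM}.
Here $W^1$ is the Sobolev space of $L^2$ sections with first derivatives
in $L^2$.
\begin{enumerate}
\item[(F1)] $D$ is self-adjoint on $L^2$ with domain $W^1$, the map
$D:W^1\to L^2$ is Fredholm, and the inclusion $W^1\to L^2$ is compact.
\item[(F2)] The Fredholm index is unchanged by compact perturbations,
and is constant along continuous paths of Fredholm operators.
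\item[(F3)] $D^2-\nabla^*\nabla$ is a bundle endomorphism.
\end{enumerate}

Let $H$ be the Hilbert space of {\em invariant\/} $L^2$ sections of $S$.
Averaging over the circle commutes with $D$, so (F1) holds on $H$ as
well. The index of $D$ on $H$ is $\dim Q(M,P,p)^{S^1}$.

Let $\xi$ be the vector field that generates the action of
$e^{i\theta}$, and put
$$ V=i\,c(\xi). $$
This endomorphism of $S$ is invariant, odd, and Hermitian, and
$V^2=|\xi|^2$.

\section{Reduction}
\label{sec:reduction}

\subsection{Reduction of spin$^c$ structures}

We recall the definitions of \cite[\S3]{CKT}.

\begin{Definition}
An invariant co-oriented hypersurface $Z\subset M$ is {\bf reducible} if
the circle acts freely on it. It {\bf splits} $M$ into $M_+$ and $M_-$
if these are disjoint open sets with union $M\smallsetminus Z$, lying on
its positive and negative sides respectively. The {\bf reduced space} is
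$M_\red=Z/S^1$.
\end{Definition}

Let $n$ be the positive unit normal to $Z$. Call a vector {\bf
horizontal} if it is orthogonal to $\xi$ and $n$. The horizontal vectors
form the pull-back of $TM_\red$ to $Z$, which gives $M_\red$ a metric. A
frame on $M_\red$ is oriented if its horizontal lift, followed by
$\xi,n$, is oriented. The elements of $P|_Z$ that lie over frames ending
in $\xi/|\xi|,n$ form a principal $\spinc(2m-2)$-bundle $P'$. Its
quotient by $S^1$ is the {\bf reduced spin$^c$ structure}
$(P_\red,p_\red)$. We write $S_\red$, $\Gamma_\red$, and $D_\red$ for
its spinor bundle, grading, and Dirac operator, and $H_\red$ for the
space of $L^2$ sections of $S_\red$.\footnote{If $m=1$, then $M_\red$ is
a finite set of points, signed by the orientation of $(\xi,n)$. Over
each point $S_\red$ is a line, $\Gamma_\red$ is the sign, and
$D_\red=0$.}

\subsection{Reduction and Dirac operators}

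We are free to change the invariant metric. Indeed, along a segment of
invariant metrics, positive square roots identify the orthonormal frame
bundles, so $(P,p)$ serves for all of them. The operators $D$ and
$D_\red$ then vary continuously, and their indices on $H$ and $H_\red$
are constant by (F2).

We therefore assume that $Z$ has an invariant collar $U=Z\times(-3,3)$
on which the metric is a product, $g_Z+dr^2$, with $|\xi|=1$ and
$n=\partial/\partial r$. A prime on a section denotes
$\partial/\partial r$. We multiply the measure on $M_\red$ by $2\pi$,
the length of an orbit.

\begin{Lemma} \label{collar}
Invariant sections of $S$ over $U$ correspond isometrically to pairs
$(a,b)$ of sections of $S_\red$ over $M_\red\times(-3,3)$. The grading
of $S$ is that of $S_\red$ on $a$ and the opposite one on $b$. Moreover,
$$ V(a,b)=(b,a), \qquad
   D(a,b)=(D_\red a-b',\ a'-D_\red b)+E(a,b), $$
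where $E$ is a smooth bundle endomorphism.
\end{Lemma}

\begin{proof}
Parallel transport in the $r$ direction identifies $S|_U$, as an
equivariant Clifford module, with the pull-back of $S|_Z$. The Hermitian
involution $\gamma=Vc(n)$ anticommutes with $V$. Hence
$S|_U=S_0\oplus VS_0$, where $S_0$ is the $+1$ eigenbundle of $\gamma$.
Write sections as $a+Vb$ with $a,b$ in $S_0$.

The bundle $S_0|_Z$ is associated to $P'$ through the $+1$ eigenspace of
$ie_{2m-1}e_{2m}$ in the spinor module. This eigenspace is a Clifford
module for $\R^{2m-2}$ of dimension $2^{m-1}$, so it is the spinor
module of $\R^{2m-2}$. Thus $S_0$ is equivariantly the pull-back of
$S_\red$. The gradings agree because $\Gamma=\Gamma_\red\gamma$.

We have $V^2=1$, and $c(n)=V$ on $S_0$. So, for horizontal $v$,
$$ V(a,b)=(b,a),\qquad c(n)(a,b)=(-b,a),\qquad
   c(v)(a,b)=(c(v)a,-c(v)b). $$
It follows that $D$ and the operator
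$(a,b)\mapsto(D_\red a-b',a'-D_\red b)$ have the same commutator,
$c(\grad f)$, with every function $f$ on $M_\red\times(-3,3)$. Their
difference is therefore a bundle endomorphism.
\end{proof}

\section{The main theorem}
\label{sec:main}

At a component $F$ of the fixed point set, let $\alpha$ be the {\bf
fiber weight}, by which the circle acts on $L|_F$. Let
$\alpha_1,\dots,\alpha_m$ be the {\bf tangent weights}, by which it
rotates $m$ orthogonal planes in $T_xM$, for $x\in F$. These are defined
up to sign, and may be zero.

\begin{Theorem}[{\cite[Theorem 3]{CKT}}] \label{main}
{\bf Spin$^c$ quantization commutes with reduction.}
Let $M$ be a compact oriented Riemannian $S^1$-manifold with an
equivariant spin$^c$ structure $(P,p)$, split into $M_+$ and $M_-$ by a
reducible hypersurface $Z$. Suppose that each component $F$ of the fixed
point set satisfies
\begin{equation} \label{conditions}
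 \alpha\geq\sum_j|\alpha_j| \ \Rightarrow\ F\subset M_+ ,
 \qquad
 \alpha\leq-\sum_j|\alpha_j| \ \Rightarrow\ F\subset M_- .
\end{equation}
Then, as virtual vector spaces,
$$ Q(M,P,p)^{S^1}=Q(M_\red,P_\red,p_\red). $$
\end{Theorem}

\begin{Remark}
Let $\epsilon$ be the invariant function equal to $\pm1$ on $M_\pm$. On
the collar it is the sign of $r$. No fixed point lies on $Z$, so
\eqref{conditions} is equivalent to
\begin{equation} \label{positive}
 \epsilon\alpha+\sum_j|\alpha_j|>0 \quad\text{at every fixed point.}
\end{equation}
\end{Remark}

\section{The coupled operator}
\label{sec:coupled}

For $t\geq1$, let $\phi_t(r)$ equal $\sqrt t$ on $[0,1/t]$ and $0$
elsewhere, so that its $L^2$ norm is $1$. In the notation of
Lemma~\ref{collar}, define an isometry $J_t:H_\red\to H$ by
$J_tu=(\phi_tu,0)$, extended by zero outside the collar. Its adjoint is
$J_t^*s=\int\phi_t\,a\,dr$, where $s|_U=(a,b)$. The {\bf coupled
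operator} is
\begin{equation} \label{coupled}
 T_t=\begin{pmatrix} D & 0\\ 0 & -D_\red\end{pmatrix}
   +t\begin{pmatrix} \epsilon V & J_t\\ J_t^* & 0\end{pmatrix}
 \qquad\text{on } H\oplus H_\red .
\end{equation}
We bound it from below, first away from $Z$ and then near $Z$. All norms
$\|\cdot\|$ are $L^2$ norms, and $C$ denotes constants that are
independent of $t$ and of the sections.

\begin{Proposition} \label{bounds}
Assume \eqref{positive}. There is a $\kappa>0$ such that the following
hold for all large $t$ and all smooth $s\in H$ and $u\in H_\red$.
\begin{enumerate}
\item If $s$ vanishes on $Z\times[-1,1]$, then
$\|T_t(s,0)\|\geq\kappa\sqrt t\,\|s\|$.
\item If $s$ is supported in $Z\times[-2,2]$, then
$\|T_t(s,u)\|\geq\kappa t\,\|(s,u)\|$.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof of part 1]
Here $J_t^*s=0$, and $\epsilon$ is locally constant near the support of
$s$. Hence
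\begin{equation} \label{square}
 \|T_t(s,0)\|^2=\|Ds\|^2+t\,\langle\epsilon(DV+VD)s,s\rangle
   +t^2\int_M|\xi|^2|s|^2 .
\end{equation}

We first compute the middle term. The generator of the circle action on
sections has the form $\mu-\nabla_\xi$, where $\mu$ is a skew-Hermitian
endomorphism of $S$. Since $s$ is invariant, $\nabla_\xi s=\mu s$. Let
$A$ be the skew-symmetric endomorphism $v\mapsto\nabla_v\xi$ of $TM$.
The Leibniz rule and the Clifford relations give
$$ (DV+VD)s=Bs,\qquad\text{where}\quad
   B=i\sum_k c(e_k)c(Ae_k)-2i\mu $$
is a Hermitian endomorphism of $S$.

At a fixed point, $A$ and $\mu$ generate the circle actions on the
fibers of $TM$ and $S$. Choose there an orthonormal basis
$v_1,w_1,\dots,v_m,w_m$ with $Av_j=\alpha_jw_j$ and $Aw_j=-\alpha_jv_j$.
The element of the Lie algebra of $\spinc(2m)$ that covers $A$ and is
sent to $i\alpha$ by $\det$ acts on spinors as
$$ \mu=\frac12\sum_j\alpha_j\,c(v_j)c(w_j)+\frac{i\alpha}2 . $$
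Therefore $B=\alpha+\sum_j\alpha_j\,i\,c(v_j)c(w_j)$. Each
$i\,c(v_j)c(w_j)$ is a Hermitian involution, so
\begin{equation} \label{B}
 \epsilon B\geq\epsilon\alpha-\sum_j|\alpha_j|
 \quad\text{at every fixed point.}
\end{equation}

Next we bound the first term of \eqref{square}. For any vector field
$Y$, with dual one-form $Y^\flat$, the divergence theorem gives
$$ 0\leq\|\nabla s+tY^\flat\otimes s\|^2
   =\|\nabla s\|^2+\int_M\big(t^2|Y|^2-t\Div Y\big)|s|^2 . $$
By (F3), $\|Ds\|^2\geq\|\nabla s\|^2-C\|s\|^2$. Thus \eqref{square}
yields
\begin{equation} \label{lower}
 \|T_t(s,0)\|^2\geq\int_M\Big\langle
 \Big(t^2\big(|\xi|^2-|Y|^2\big)+t\,(\Div Y+\epsilon B)-C\Big)s,\ s
 \Big\rangle .
\end{equation}
Take
$$ Y=N\xi,\qquad N=(A^*A+\delta)^{-1/2}A^*,\qquad \delta>0 . $$
Since $NN^*<1$, we have $|Y|<|\xi|$ wherever $\xi\neq0$. Where $\xi=0$,
$$ \Div Y=\operatorname{Trace}(NA)
   =2\sum_j\frac{\alpha_j^2}{\sqrt{\alpha_j^2+\delta}} , $$
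which tends to $2\sum_j|\alpha_j|$ as $\delta\to0$. The fixed point set
has finitely many components. By \eqref{B} and \eqref{positive}, we can
therefore fix $\delta$ and $\kappa>0$ so that
$\Div Y+\epsilon B\geq2\kappa^2$ on an open neighborhood of this set. On
the complement of that neighborhood, $|\xi|^2-|Y|^2$ has a positive
lower bound and $\Div Y+\epsilon B$ is bounded. So for large $t$ the
integrand in \eqref{lower} is everywhere at least $\kappa^2t|s|^2$.
\end{proof}

\begin{proof}[Proof of part 2]
Write $s=(a,b)$, regard $a$ and $b$ as compactly supported functions
from $\R$ to $H_\red$, and put $y=(b,u)$. With
$\epsilon=\operatorname{sign}r$, consider the following operator and its
formal adjoint:
\begin{equation} \label{R}
 Ra=\Big(a'+t\epsilon a,\ t\int\phi_t\,a\,dr\Big),\qquad
 R^*y=-b'+t\epsilon b+t\phi_tu .
\end{equation}
By Lemma~\ref{collar}, $T_t(s,u)$ differs from
$$ \big(D_\red a+R^*y,\ Ra-D_\red y\big) $$
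by the term $Es$, whose norm is at most $C\|s\|$. Here $D_\red$ acts on
both components of $y$. It is symmetric, and it commutes with $R$, which
involves only the variable $r$. Hence
$\langle D_\red a,R^*y\rangle=\langle Ra,D_\red y\rangle$, and the cross
terms cancel:
\begin{multline*}
 \|D_\red a+R^*y\|^2+\|Ra-D_\red y\|^2 \\
 =\|D_\red a\|^2+\|D_\red y\|^2+\|Ra\|^2+\|R^*y\|^2 .
\end{multline*}
By Lemma~\ref{ode} below, the last two terms add up to at least
$(t/4)^2\|(s,u)\|^2$. So $\|T_t(s,u)\|\geq(t/4-C)\|(s,u)\|$, and any
$\kappa<1/4$ will do.
\end{proof}

It remains to solve the differential equation.

\begin{Lemma} \label{ode}
For $a,b\in W^1(\R,H_\red)$, $u\in H_\red$, and $y=(b,u)$, the operators
\eqref{R} satisfy $t\|a\|\leq4\|Ra\|$ and $t\|y\|\leq4\|R^*y\|$.
\end{Lemma}

\begin{proof}
We solve $Ra=(b,u)$ for arbitrary $b\in L^2(\R,H_\red)$ and
$u\in H_\red$. The solutions of $a'+t\epsilon a=b$ are
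$$ a(r)=e^{-t|r|}a_0+h(r),\qquad
   h(r)=\int_0^re^{-t|r-\rho|}\,b(\rho)\,d\rho,\qquad a_0\in H_\red . $$
Young's inequality on each half-line gives $t\|h\|\leq\|b\|$. So every
solution lies in $L^2$, and hence in $W^1$. The remaining equation,
$t\int\phi_t\,a\,dr=u$, reads
$$ (1-e^{-1})\sqrt t\;a_0=u-t\int\phi_t\,h\,dr . $$
It determines $a_0$ uniquely, and gives
$\sqrt t\,\|a_0\|\leq2(\|u\|+\|b\|)$. Thus $R$ is a bijection from $W^1$
onto $L^2\oplus H_\red$. Since $e^{-t|r|}$ has norm $1/\sqrt t$,
$$ t\|a\|\leq\sqrt t\,\|a_0\|+t\|h\|\leq2\|u\|+3\|b\|\leq4\|Ra\| . $$
For the second inequality, choose $a$ with $Ra=y$ and integrate by
parts:
$$ \|y\|^2=\langle a,R^*y\rangle\leq(4/t)\,\|y\|\,\|R^*y\| . $$
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Let $\chi:M\to[0,1]$ be a smooth invariant function that equals $1$ on
$Z\times[-1,1]$ and is supported in $Z\times[-2,2]$. Decompose a smooth
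element $x=(s,u)$ of $H\oplus H_\red$ as the sum of
$$ x_1=((1-\chi)s,\,0)\qquad\text{and}\qquad x_2=(\chi s,\,u). $$
Because $\chi J_t=J_t$ and $J_t^*\chi=J_t^*$, the commutator of $T_t$
with the map $x\mapsto x_2$ is $(s,u)\mapsto(c(\grad\chi)s,0)$, which
does not depend on $t$. So $\|T_tx_j\|\leq\|T_tx\|+C\|x\|$ for $j=1,2$.
Apply part 1 of Proposition~\ref{bounds} to $x_1$ and part 2 to $x_2$.
For large $t$ we get
$$ \kappa\sqrt t\,\|x\|\leq\|T_tx_1\|+\|T_tx_2\|
   \leq2\|T_tx\|+2C\|x\| . $$
By density, the inequality between the outer terms holds for all $x$ of
class $W^1$. Hence $T_t$ is injective for large $t$.

Now grade $H\oplus H_\red$ by the usual grading on $H$ and the {\em
opposite\/} grading on $H_\red$. Both matrices in \eqref{coupled} are
then odd and self-adjoint. The first has index
$$ \dim Q(M,P,p)^{S^1}-\dim Q(M_\red,P_\red,p_\red). $$
The second is bounded on $L^2$, so it is compact from $W^1$ to $L^2$. By
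(F1) and (F2), $T_t$ is odd, self-adjoint, and Fredholm, with this same
index. Being injective, it is invertible, so the index is zero. This
proves Theorem~\ref{main}. \qed

\appendix

\section{Remark on conventions}
\label{conventions}

The circle acts on sections by $(g\cdot s)(x)=g\cdot s(g^{-1}x)$, and on
a line of weight $k$ by $e^{ik\theta}$. The grading of the spinors is
that of \cite{LM}, as in \cite{CKT}. On a complex manifold it makes the
$(0,q)$-forms with $q$ even positive.

\begin{Example}
Let the circle act on $M=\C\cup\{\infty\}$ by $z\mapsto e^{i\theta}z$,
and take the spin$^c$ structure of the complex structure. The
quantization is the line of constant functions. Here $L=TM$, so
$\alpha=1$ at $0$ and $\alpha=-1$ at $\infty$. Conditions
\eqref{conditions} force $0\in M_+$ and $\infty\in M_-$. If $Z$ is the
unit circle, then $n$ points inward and $(\xi,n)$ is an oriented frame.
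The reduced space is one positive point, and both sides of
Theorem~\ref{main} have dimension $1$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AFFMOY}
S. Aoki, H. Fukaya, M. Furuta, S. Matsuo, T. Onogi, and S. Yamaguchi,
{\em The index of lattice Dirac operators and $K$-theory},
arXiv:2407.17708.

\bibitem{BL}
J.-M. Bismut and G. Lebeau,
{\em Complex immersions and Quillen metrics},
Publ. Math. IH\'ES {\bf 74} (1991).

\bibitem{CKT}
A. Cannas da Silva, Y. Karshon, and S. Tolman,
{\em Quantization of presymplectic manifolds and circle actions},
Trans. Amer. Math. Soc. {\bf 352} (2000), 525--552.
Numbering as in dg-ga/9705008.

\bibitem{DGMW}
H. Duistermaat, V. Guillemin, E. Meinrenken, and S. Wu,
{\em Symplectic reduction and Riemann--Roch for circle actions},
Math. Res. Lett. {\bf 2} (1995), 259--266.

\bibitem{FFY}
H. Fujita, M. Furuta, and T. Yoshida,
{\em Torus fibrations and localization of index III},
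Comm. Math. Phys. {\bf 327} (2014), 665--689.

\bibitem{FFMOYY}
H. Fukaya, M. Furuta, S. Matsuo, T. Onogi, S. Yamaguchi, and
M. Yamashita,
{\em The Atiyah--Patodi--Singer index and domain-wall fermion Dirac
operators}, arXiv:1910.01987.

\bibitem{FM}
M. Furuta and S. Matsuo,
{\em The index of mesoscopic Wilson--Dirac operators: I},
arXiv:2611.08266.

\bibitem{GGK}
V. Guillemin, V. Ginzburg, and Y. Karshon,
{\em Moment maps, cobordisms, and Hamiltonian group actions},
Math. Surveys Monogr. {\bf 98}, Amer. Math. Soc., 2002.

\bibitem{GS}
V. Guillemin and S. Sternberg,
{\em Geometric quantization and multiplicities of group
representations}, Invent. Math. {\bf 67} (1982), 515--538.

\bibitem{HM}
P. Hochs and V. Mathai,
{\em Quantising proper actions on Spin$^c$-manifolds},
arXiv:1408.0085.

\bibitem{JR}
R. Jackiw and C. Rebbi,
{\em Solitons with fermion number $1/2$},
Phys. Rev. D {\bf 13} (1976), 3398--3409.

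\bibitem{LM}
H. B. Lawson and M.-L. Michelsohn,
{\em Spin geometry}, Princeton Univ. Press, 1989.

\bibitem{Me}
D. S. Metzler,
{\em Cohomological localization for manifolds with boundary},
arXiv:math/9908002.

\bibitem{PV}
P.-E. Paradan and M. Vergne,
{\em Equivariant Dirac operators and differentiable geometric invariant
theory}, arXiv:1411.7772.

\bibitem{SZ}
J. Sj\"ostrand and M. Zworski,
{\em Elementary linear algebra for advanced spectral problems},
Ann. Inst. Fourier {\bf 57} (2007), 2095--2141.

\bibitem{TZ}
Y. Tian and W. Zhang,
{\em An analytic proof of the geometric quantization conjecture of
Guillemin--Sternberg}, Invent. Math. {\bf 132} (1998), 229--259.

\bibitem{W}
E. Witten,
{\em Supersymmetry and Morse theory},
J. Differential Geom. {\bf 17} (1982), 661--692.

\end{thebibliography}

\end{document}
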